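\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Increasing trees of an arbitrary variety]{Random increasing trees of an arbitrary variety: ranks, condensation, and a criterion for asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{increasing tree, rank, fringe subtree, condensation, central limit theorem}
\subjclass[2020]{05A16, 05C05, 05C80, 60C05, 60F05}

\begin{abstract}
We study random increasing trees with arbitrary degree weights. For every such variety we prove that the fraction of vertices at distance $k$ from the leaves converges to an explicit constant $c_k$, and that $\sum_kc_k=1$. The whole fringe distribution converges, and it is exponentially concentrated. The tail of $\{c_k\}$ is super-exponential exactly when the degrees are unbounded. The tree has a local limit exactly when the weight series diverges at its radius of convergence; otherwise the edges condense. When that radius is positive, we prove that all additive functionals with bounded tolls are asymptotically normal about their linear terms if and only if the normalized number of trees is asymptotically constant on intervals of length $\sqrt n$. This condition holds for all varieties of bounded degree, and for power-law weights in the condensed phase. It fails for plane trees whose degrees are restricted to a sufficiently sparse set.
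\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and Background}
Much is known about the vertices near the leaves of a random increasing tree, but most of it concerns a short list of exactly solvable models. The purpose of this paper is to treat all varieties of increasing trees at once.

By a {\em tree} $\tau$ of size $|\tau|=n$ we mean a rooted plane tree on $[n]$ whose labels increase away from the root. The {\em degree} $d(v)$ is the number of children of $v$. The {\em fringe subtree} $\tau_v$ consists of $v$ and its descendants, relabeled in the same order. The {\em rank} of $v$ is its distance from the nearest leaf of $\tau_v$. A real function $f$ on trees is called a {\em toll}, and it defines the {\em additive functional}
\[
X_f(\tau)=\sum_{v}f(\tau_v).
\]
The number of vertices of a given rank, of a given degree, or with a given fringe subtree is an additive functional with a bounded toll.

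Following Bergeron, Flajolet and Salvy \cite{BFS}, a {\em variety} is given by a power series $\phi(t)=\sum_j\phi_jt^j$ with $\phi_j\ge0$. We assume that $\phi_0>0$ and that $\phi_j>0$ for some $j\ge2$, which excludes only the varieties that are empty or consist of paths. Put $w(\tau)=\prod_v\phi_{d(v)}$ and $y_n=\sum_{|\tau|=n}w(\tau)$. The random tree $\cT_n$ equals $\tau$ with probability $w(\tau)/y_n$. We write $X_f(n)=X_f(\cT_n)$, and $X_k(n)$ for the number of vertices of rank $k$. For example, $\sum_{j\in\Omega}t^j$ and $\sum_{j\in\Omega}t^j/j!$ give the uniformly random plane and non-plane increasing trees with all degrees in a set $\Omega$.

Let $h=\gcd\{j:\phi_j>0\}$. Then $y_n>0$ only if $n\equiv1\pmod h$, and $y_n>0$ for all large such $n$. All limits are taken along these $n$.

Does $X_k(n)/n$ have a limit $c_k$, and do the limits add up to $1$? For binary search trees, $\phi=(1+t)^2$, and recursive trees, $\phi=e^t$, the fringe distribution was found by Aldous \cite{Al}; ranks were studied by B\'ona \cite{Bo}, Devroye and Janson \cite{DJ}, and B\'ona and Pittel \cite{BP1}. B\'ona and Mez\H o \cite{BM} proved that the limits exist for plane and non-plane 1-2 trees. Our starting point is the paper \cite{BP2} of B\'ona and Pittel on $\phi=(1-t)^{-1}$. It deals with the constants $c_k$, their tail, and the independence of sampled ranks, and it points out that $\sum_kc_k=1$ is not automatic for a general variety.

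Holmgren and Janson \cite{HJ2} developed a general fringe theory for trees grown by branching processes; see \cite{HIJ} for split trees. However, by a theorem of Panholzer and Prodinger \cite{PP}, the only varieties that can be grown by the usual successive insertions are, up to scaling, $(1+t)^d$, $e^t$ and $(1-t)^{-\alpha}$. The general central limit theorems that we know of for varieties of increasing trees are confined to the same three families. They are due to Holmgren and Janson \cite{HJ1} and Wagner \cite{Wa} for binary search trees and recursive trees. Ralaivaosaona and Wagner \cite{RW} treated $(1+t)^d$ and $(1-t)^{-\alpha}$, for bounded tolls with $\E|f(\cT_n)|\to0$ and $\sum_n\E|f(\cT_n)|/n<\infty$. For polynomial $\phi$, the asymptotics of $y_n$ and of the degree counts go back to \cite{BFS}.

For simply generated trees, which carry no increasing labels, a theory for arbitrary weights was given by Janson \cite{Ja}. It includes the condensation studied by Jonsson and Stef\'ansson \cite{JS}. We are not aware of an earlier counterpart for increasing trees.

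\subsection{Our Main Results}
Let $R\in[0,\infty]$ be the radius of convergence of $\phi$. If $R>0$, set
\[
\rho=\int_0^R\frac{dt}{\phi(t)}<\infty,\qquad a_n=\frac{y_n\rho^n}{n!}.
\]
Define a random plane tree $\cF$ whose vertices have types in $(0,R)$. The type of the root has density $1/(\rho\phi(t))$. A vertex of type $t$ has $j$ children with probability $\phi_jt^j/\phi(t)$, and their types are independent and uniform on $(0,t)$. If $R=0$, let $\cF$ be a single vertex.

In Section \ref{first} we make no further assumption on the weights. We prove that $\cF$, which is almost surely finite, is the limit of the fringe subtree at a random vertex. In fact, for each bounded toll, $X_f(n)/n$ is exponentially concentrated at an explicit constant $\mu_f$ (Theorem \ref{lln}). So in {\em every} variety the limits $c_k$ exist, they form a probability distribution, and the ranks of finitely many random vertices are asymptotically independent. The tail of $\{c_k\}$ is super-exponential if and only if $\phi$ is not a polynomial (Theorem \ref{tail}).

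There is also a phase transition (Theorem \ref{cond}). If $\phi(R)=\infty$, then $\cT_n$ has a local limit. If $R>0$ and $\phi(R)<\infty$, then a fraction
\[
\kappa=\frac{R}{\rho\,\phi(R)}
\]
of the vertices have parents whose degrees tend to infinity. The threshold is different from the one for simply generated trees, where condensation requires $R\phi'(R)<\phi(R)$.

Section \ref{second} contains our main result, Theorem \ref{clt}. Call a variety with $R>0$ {\em regular} if $a_m/a_n\to1$ whenever $m-n=O(\sqrt n)$. We prove that
\[
\frac{X_f(n)-\mu_fn}{\sqrt n}\ \overset{d}{\longrightarrow}\ N(0,\sigma_f^2)\quad\text{for every bounded toll } f
\]
{\em if and only if the variety is regular}. Thus the counting sequence alone decides the matter. In particular, any formula $y_n/n!\sim Cn^{\gamma}\rho^{-n}$, however obtained, implies that the numbers $X_k(n)$ are jointly asymptotically normal. We verify regularity for all polynomial varieties and for several classes with unbounded degrees, and we give an irregular variety.

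Singularity analysis is not available in this generality. In its place we use two properties that turn out to hold whenever $R>0$. The generating function of the trees grows at most polynomially (Lemma \ref{growth}), and its coefficients are smooth on the scale $\sqrt n$ (Theorem \ref{smooth}).

\section{Counting trees and forests via generating functions}

Throughout this section $R>0$. The letters $C,c$ denote positive constants, which may change from line to line. They may depend on $\phi$, on the toll, and on other fixed parameters.

\subsection{Trees}
Let $T(z)=\sum_ny_nz^n/n!$. Removing the root gives $T'=\phi(T)$, $T(0)=0$.

\begin{proposition}\label{root}
The radius of convergence of $T$ is $\rho$, and $\int_0^{T(x)}dt/\phi(t)=x$ for $0\le x<\rho$. Moreover, $a_n=e^{o(n)}$.
\end{proposition}

\begin{proof}
The inverse of $t\mapsto\int_0^tds/\phi(s)$ solves the differential equation and is analytic on $[0,\rho)$. By Pringsheim's theorem the radius is at least $\rho$. If it were larger, then for some $x>\rho$ we would have $T(x)>R$ and $\phi(T(x))=T'(x)<\infty$, which is impossible. Hence $\limsup a_n^{1/n}=1$.

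Fix $d\ge2$ with $\phi_d>0$. Consider the trees whose root has $d$ children, the last $d-2$ of them leaves. They show that $na_n\ge c\,a_ja_{j'}$ when $n=j+j'+d-1$. For multiples $m\ge d$ of $h$, put $b_m=2c\,a_{m-d+1}/(9m)$. Then
\[
b_{m+m'}\ge\frac{9mm'}{2(m+m')^2}\,b_mb_{m'}.
\]
The fraction is at least $1$ if $1/2\le m/m'\le2$. Splitting $q$ into nearly equal halves, we get $b_{qm}\ge b_m^q$ by induction. Given $m$, every large multiple $N$ of $h$ can be written as $qm+m'$ with $m'$ bounded and $b_{m'}>0$. One more use of the inequality gives $\liminf_Nb_N^{1/N}\ge b_m^{1/m}$. Since $\limsup b_m^{1/m}=1$, we are done.
\end{proof}

\noindent{\bf Notation.} Multiplying $\phi$ by $\rho$ changes none of $\cT_n$, $\cF$, $a_n$, $\kappa$. So from now on {\em we assume that $\rho=1$} when $R>0$. Then $T(z)=\sum a_nz^n$. For $|z|<1$ we have $T'(z)=\phi_0\exp\int_0^z\phi'(T)\ne0$, and we may define
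\[
\E_z[g]=\frac1{T'(z)}\sum_\tau w(\tau)g(\tau)\frac{z^{|\tau|-1}}{(|\tau|-1)!},\qquad \mu_f=\int_0^1\E_x[f]\,dx.
\]
Both $T'(z)$ and $\E_z[g]$ are power series in $z^h$. For $0\le x<1$, $\E_x$ is the expectation with respect to a probability distribution on trees. Let $A_f(z)=\sum_\tau w(\tau)X_f(\tau)z^{|\tau|}/|\tau|!$. The first part of the next statement is well known; see \cite{BFS,BP2}.

\begin{proposition}\label{mean}
For a bounded toll, $A_f(z)=T'(z)\int_0^z\E_\xi[f]\,d\xi$. The tree $\cF$ is almost surely finite, and $\mu_f=\E f(\cF)$ if $f$ does not depend on the labels.
\end{proposition}

\begin{proof}
Removing the root gives $A_f'=\phi'(T)A_f+T'\E_z[f]$, that is, $(A_f/T')'=\E_z[f]$.

Let $T_\sigma$ be the part of $T$ contributed by the trees of unlabeled shape $\sigma$. We claim that, given that its root has type $T(x)$, the tree $\cF$ equals $\sigma$ with probability $T_\sigma'(x)/T'(x)$. Let $\sigma$ have branches $\sigma_1,\dots,\sigma_j$. By induction, a child of uniform type in $(0,T(x))$ produces $\sigma_l$ with probability $T_{\sigma_l}(x)/T(x)$. So the probability of $\sigma$ is $\phi_j\prod_lT_{\sigma_l}(x)/\phi(T(x))=T'_\sigma(x)/T'(x)$, as claimed. These probabilities add up to $1$. Finally, if $x$ is uniform on $(0,1)$, then $T(x)$ has density $1/\phi$.
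\end{proof}

For $|z|<1$ let
\[
\omega(z)=\frac{|1-z^h|}{1-|z|}.
\]
Then $\omega\ge1$, and $\omega\le h$ on $[0,1)$. In the sector $|\arg z|\le\pi/h$ we have
\begin{equation}\label{sector}
\bigl|z-|z|\bigr|\le2|1-z|\le C|1-z^h|.
\end{equation}

\begin{lemma}\label{growth}
For $0\le r<1$, $|z|<1$ and fixed $l\ge0$,
\[
T^{(l+1)}(r)\le\frac{C\,T'(r)}{(1-r)^l},\qquad \frac{T'(|z|)}{|T'(z)|}\le C\omega(z)^C.
\]
Consequently $|\E_z[g]|\le C\omega(z)^C\,\E_{|z|}|g|$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{logder}
(1-r)\,\phi'(T(r))\le C.
\end{equation}
Let $t=T(r)$ and $\nu=t\phi'(t)/\phi(t)$, so that $1-r=\int_t^Rds/\phi(s)$. Since $\log\phi(e^u)$ is convex, $\phi(s)\ge\phi(t)(s/t)^\nu$. If $\nu\ge3/2$, this gives $(1-r)\phi'(t)\le\nu/(\nu-1)\le3$. If $\nu<3/2$ and $R/2\le t<R<\infty$, then $(1-r)\phi'(t)\le R\phi'(t)/\phi(t)\le3$. The remaining values of $t$ lie in a compact subset of $[0,R)$, because for $R=\infty$ the limit of $\nu$ is at least $2$. This proves \eqref{logder}.

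Now $(\log T')'=\phi'(T)$. So $T'((1+r)/2)\le CT'(r)$, and the Taylor expansion of $T'$ at $r$, whose terms are nonnegative, gives the first bound.

For the second bound we may assume that $|\arg z|\le\pi/h$. By \eqref{logder} and positivity of the coefficients, $|(\log T')'(\xi)|\le C/(1-|\xi|)$. Thus $\log T'$ is Lipschitz in the hyperbolic metric of the disc. The hyperbolic distance $\delta$ between $z$ and $|z|$ satisfies $\sinh(\delta/2)=|z-|z||/(1-|z|^2)\le C\omega(z)$, by \eqref{sector}. Hence $\delta\le C+2\log\omega(z)$.
\end{proof}

\subsection{Forests}
Deleting the vertices $1,\dots,i$ from a tree leaves an ordered forest, with $s$ components, say. The {\em trunk} is the tree on $[i]$ together with the $s$ vacant places at which the components were attached. It determines the degrees of $1,\dots,i$, and we give it the weight $\prod_{v\le i}\phi_{d(v)}$. Let $W_i(s)$ be the total weight of the trunks with $s$ vacant places; for $i=0$ there is one trunk, with $s=1$. Then
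\begin{equation}\label{trunk}
y_n=(n-i)!\sum_sW_i(s)\,[z^{n-i}]T(z)^s,\qquad T^{(i)}(z)=\sum_sW_i(s)T(z)^s.
\end{equation}
For $0<x<1$, let $\tau^1,\tau^2,\dots$ be independent trees, each equal to $\tau$ with probability $w(\tau)x^{|\tau|}/(|\tau|!\,T(x))$. Denote their joint law by $\PP^x$, and put $\Sigma_s=|\tau^1|+\dots+|\tau^s|$. As in the theory of simply generated trees \cite{Ja}, we compare the forest with this independent sequence.

\begin{lemma}\label{forest}
Fix $x\in(0,1)$, $\eps>0$ and a bounded toll $f$. Let $|i-(1-x)n|\le\sqrt n$, and let $S$ be the number of components of $\cT_n\setminus[i]$. For large $n$, with probability at least $1-e^{-cn}$,
\[
\Bigl|S-n\frac{T(x)}{T'(x)}\Bigr|\le\eps n,\qquad \Bigl|\sum_{v>i}f((\cT_n)_v)-n\int_0^x\E_u[f]\,du\Bigr|\le\eps n.
\]
\end{lemma}

\begin{proof}
The sequence of the relabeled components lies in a given set $\mathcal E$ with probability
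\[
\frac{(n-i)!}{n!\,a_nx^{n-i}}\sum_sW_i(s)T(x)^s\,\PP^x\bigl((\tau^1,\dots,\tau^s)\in\mathcal E,\ \Sigma_s=n-i\bigr).
\]
For $x<r<1$ we have $\sum_sW_i(s)T(x)^s=T^{(i)}(x)\le i!\,T(r)(r-x)^{-i}$. Both $a_n$ and $\binom nix^{n-i}(1-x)^i$ are $e^{o(n)}$, and $r$ may be taken arbitrarily close to $1$. So the probability is at most
\[
e^{o(n)}\sup_s\PP^x\bigl((\tau^1,\dots,\tau^s)\in\mathcal E,\ \Sigma_s=n-i\bigr).
\]
The variables $|\tau^1|$ and $X_f(\tau^1)$ have finite exponential moments, and their means are $xT'(x)/T(x)$ and $A_f(x)/T(x)$. Take a small $\eta\in(0,\eps)$. By Chernoff's bound, $\PP^x(\Sigma_s=n-i)\le e^{-cn}$ unless $|s-nT(x)/T'(x)|\le\eta n$. For $s$ in this range, the same bound shows that $\sum_{l\le s}X_f(\tau^l)$ is within $\eps n$ of $nA_f(x)/T'(x)$, except with probability $e^{-cn}$. Now use Proposition \ref{mean}.
\end{proof}

Let $\Delta$ be the difference operator with step $h$, so that $\Delta a_n=a_n-a_{n-h}$.

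\begin{theorem}\label{smooth}
{\rm(a)} For a fixed multiple $j$ of $h$, we have $a_{n+j}/a_n\to1$. Also, uniformly for $v\le n/2$,
\[
\PP(v\text{ is a leaf of }\cT_{n+j})-\PP(v\text{ is a leaf of }\cT_n)\to0.
\]
{\rm(b)} Fix $k\ge0$. For large $n$ and all positive multiples $L\le\sqrt n$ of $h$,
\[
|\Delta^ka_n|\le CL^{-k}(a_{n-L}+a_{n+L}).
\]
\end{theorem}

\begin{proof}
Put $i=\lfloor n/2\rfloor$, and let $j$ run over the multiples of $h$ with $|j|\le\sqrt n$. By \eqref{trunk},
\[
a_{n+j}=\sum_sW_i(s)u_s(j),\qquad u_s(j)=\frac{(n-i+j)!}{(n+j)!}[z^{n-i+j}]T(z)^s.
\]
Only $s\equiv n-i\pmod h$ contribute. Fix a small $\eps>0$, and call such an $s$ {\em typical} if $|s-nT(\frac12)/T'(\frac12)|\le\eps n$. By Lemma \ref{forest}, the other terms add up to at most $e^{-cn}a_{n+j}$.

The function $xT'(x)/T(x)$ has a positive derivative on $(0,1)$. So for a typical $s$ there is $\zeta=\frac12+O(\eps)$ with $s\zeta T'(\zeta)/T(\zeta)=n-i$. Set $\lambda=(n-i)/(n\zeta)=1+O(\eps)$ and $p(j)=\PP^\zeta(\Sigma_s=n-i+j)$. Then
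\begin{equation}\label{factor}
\frac{u_s(j)}{u_s(0)}=\lambda^j\,g(j)\,\frac{p(j)}{p(0)},\qquad g(j)=\frac{(n-i+j)!\,n!}{(n-i)!\,(n+j)!}\Bigl(\frac n{n-i}\Bigr)^j.
\end{equation}
Under $\PP^\zeta$ the sum $\Sigma_s$ has mean $n-i$. Its $\Theta(n)$ summands have span $h$ and exponential moments, and $\zeta$ stays in a compact set. The local limit theorem therefore gives $p(j)=\Theta(n^{-1/2})$, uniformly in $s$ and $j$. Fourier inversion gives
\[
|\Delta^kp(j)|\le C\int_{-\pi/h}^{\pi/h}|\theta|^ke^{-cn\theta^2}\,d\theta=O(n^{-(k+1)/2}).
\]
By Stirling's formula, $g(j)=\exp O((1+|j|^2)/n)$, even for complex $j$ with $|j|\le2\sqrt n$. Hence $g(j)=\Theta(1)$, and $\Delta^kg(j)=O(n^{-k/2})$ by Cauchy's estimate.

For fixed $j$, the ratio \eqref{factor} is thus $1+O(\eps)+o(1)$. Summing over $s$ and letting $\eps\to0$, we get $a_{n+j}/a_n\to1$. A given trunk occurs in $\cT_{n+j}$ with probability equal to its weight times $u_s(j)/a_{n+j}$. So the total variation distance between the trunks of $\cT_n$ and $\cT_{n+j}$ tends to $0$. This proves (a).

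For (b), Leibniz's rule and \eqref{factor} show that, for typical $s$,
\begin{align*}
|\Delta^ku_s(0)|&\le C\bigl(|\log\lambda|+n^{-1/2}\bigr)^ku_s(0)\le CL^{-k}(\lambda^L+\lambda^{-L})u_s(0)\\
&\le CL^{-k}\bigl(u_s(L)+u_s(-L)\bigr).
\end{align*}
Multiply by $W_i(s)$ and add. The atypical terms are exponentially small, while $L^{-k}a_{n+L}=e^{o(n)}$, so they can be absorbed.
\end{proof}

\section{Asymptotics for the random tree $\cT_n$ in every variety}\label{first}

\subsection{Counting vertices by fringe subtrees and by ranks}
If $R=0$, we let $\mu_f$ be the value of $f$ at the one-vertex tree.

\begin{theorem}\label{lln}
For every variety, every bounded toll $f$ and every $\eps>0$, there is $c>0$ such that
\[
\PP\bigl(|X_f(n)-\mu_fn|>\eps n\bigr)\le e^{-cn}\quad\text{for all large }n.
\]
\end{theorem}

\begin{proof}
If $R>0$, apply Lemma \ref{forest} with $x$ close to $1$. The vertices $1,\dots,i$ contribute at most $i\sup|f|$.

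Let $R=0$. It suffices to show that the probability of at least $\eps n$ non-leaves is exponentially small. We use a switching argument in the spirit of \cite{Ja}. The degrees add up to $n-1$, so on this event some degree $j\in[1,2/\eps]$ occurs at least $\eta n$ times, where $\eta=\eps^2/4$. Fix $j$, with $\phi_j>0$.

For a sequence $(d_1,\dots,d_n)$, let $S_l=1+\sum_{v\le l}(d_v-1)$. It is the degree sequence of a tree if and only if $S_n=0$ and $S_l\ge1$ for $l<n$. Vertex $l+1$ may fill any of the $S_l$ vacant places, so the trees with these degrees have total weight $\prod_v\phi_{d_v}\prod_{l<n}S_l$.

Take $K>j$ and $q=\lfloor\eta n/K\rfloor$. Among the first $Kq$ entries equal to $j$, replace the earliest $jq$ by $K$ and the others by $0$. This preserves $S_n$ and decreases no $S_l$. So the weight is multiplied by at least $(\phi_K^j\phi_0^{K-j}\phi_j^{-K})^q$. Since $\limsup\phi_K^{1/K}=\infty$, we can fix $K$ so that this factor exceeds $4^n$ for large $n$. The old sequence is determined by the new one and by the set of altered positions, so the map is at most $2^n$-to-one. Hence degree $j$ occurs $\eta n$ times or more with probability at most $2^{-n}$.
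\end{proof}

\begin{corollary}
Let $c_k$ be the probability that the root of $\cF$ has rank $k$. In every variety, $\sum_kc_k=1$, and $X_k(n)/n\to c_k$ in probability. The probability that $r$ distinct uniformly random vertices have ranks $k_1,\dots,k_r$ tends to $\prod_jc_{k_j}$.
\end{corollary}

\begin{proof}
The first two claims follow from Proposition \ref{mean} and Theorem \ref{lln}. The probability in the third is $\E\prod_j(X_{k_j}(n)/n)+O(1/n)$.
\end{proof}

\subsection{The tail of $\{c_k\}$}
Write $c_{\ge k}=\sum_{j\ge k}c_j$.

\begin{theorem}\label{tail}
In every variety, $\limsup c_{\ge k}^{1/k}<1$. This upper limit is $0$ if and only if $\phi$ is not a polynomial. If $0<R<\infty$ and $\phi_1>0$, then $c_k=e^{O(k)}/k!$.
\end{theorem}

\begin{proof}
We may assume that $R>0$. A vertex of type $t$ has children with probability $1-\phi_0/\phi(t)\le Ct$. The types along the leftmost path of $\cF$ are $t_j=t_0U_1\cdots U_j$, where the $U_l$ are independent and uniform on $(0,1)$. If the root has rank at least $k$, then this path has at least $k$ edges. So, for $0<p\le k$,
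\[
c_{\ge k}\le\E\prod_{j<k}\min(1,Ct_j)\le\E\prod_{j<k}(Ct_j)^{p/k}=C^p\,\E[t_0^p]\prod_{m=1}^{k-1}\Bigl(1+\frac{pm}k\Bigr)^{-1}.
\]
If $\phi_d>0$ for some $d>p+1$, then $\E[t_0^p]<\infty$, and
\[
\limsup c_{\ge k}^{1/k}\le\exp\Bigl(-\int_0^1\log(1+pu)\,du\Bigr).
\]
We can always take $p=1/2$. If $\phi$ is not a polynomial, we can let $p\to\infty$. If $R<\infty$, the choice $p=k$ gives $c_{\ge k}\le(CR)^k/k!$. On the other hand, $\cF$ is a path with $k$ edges with probability
\begin{equation}\label{path}
\frac{\phi_0\phi_1^k}{k!}\int_0^1\frac{x^k\,dx}{T'(x)},
\end{equation}
and this is a lower bound for $c_k$.

Finally, let $\phi$ be a polynomial of degree $d$. We have $\phi_0/\phi(t)\le Ct^{-1/2}$ and $\E U_1^{-1/2}=2$. Given $t_0$, the expected number of leaves of depth less than $k$ is therefore at most $C(2d)^kt_0^{-1/2}$. Hence $c_{\ge k}\ge\frac12\PP(t_0\ge4C^2(2d)^{2k})\ge c\,(2d)^{-2k(d-1)}$.
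\end{proof}

\noindent{\bf Note.} For uniform plane increasing trees, \eqref{path} equals $2/(2k+3)!!$. So the bound $c_{\ge k+1}\le3^{k+1}/(2k+1)!$ stated in \cite{BP2} cannot hold for large $k$. The conclusion drawn there, that the tail is super-exponential, is confirmed by Theorem \ref{tail}.

\subsection{Condensation}
Let $\kappa=\lim_{t\uparrow R}t/\phi(t)$ if $R>0$, and $\kappa=1$ if $R=0$. Thus $\kappa=0$ exactly when $\phi(R)=\infty$. We say that $\cT_n$ has a {\em local limit} if, for each $r$, the ball of radius $r$ around a uniformly random vertex converges in distribution to a finite random rooted tree.

\begin{theorem}\label{cond}
Let $N_K(n)$ be the number of vertices whose parent has degree more than $K$. Then $N_K(n)/n$ converges in probability to a constant, which decreases to $\kappa$ as $K\to\infty$. The tree $\cT_n$ has a local limit if and only if $\phi(R)=\infty$.
\end{theorem}

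\begin{proof}
Let $p_j$ be the probability that the root of $\cF$ has degree $j$. By Theorem \ref{lln}, $N_K(n)/n\to1-\sum_{j\le K}jp_j$. For $R=0$ this is $1$. For $R>0$, integration by parts gives
\[
\sum_jjp_j=\int_0^R\frac{t\phi'(t)}{\phi(t)^2}\,dt=1-\kappa.
\]
If $\kappa>0$, the size of the ball of radius $2$ is therefore not tight.

Let $\kappa=0$, and let $V_M$ be the set of vertices whose fringe subtrees have size more than $M$. It contains the root when $n>M$, and $|V_M|/n\to\PP(|\cF|>M)$. Any set of $\delta n$ vertices has at most $K\delta n+N_K(n)$ children. Applying this $r$ times, we see that the vertices at most $r$ generations below $V_M$ form an arbitrarily small fraction, with probability tending to $1$, if $M$ is large. For any other vertex, the ball of radius $r$ lies in the fringe subtree of its $r$-th ancestor, and that subtree has size at most $M$. The number of vertices with such an ancestor and with a prescribed ball is $X_f(n)$ for a finitely supported toll $f$. Apply Theorem \ref{lln}, and let $M\to\infty$.
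\end{proof}

\section{A criterion for asymptotic normality}\label{second}

In this section $R>0$. We first show that marking an additive functional amounts to shifting the argument of $T$. We then prove a transfer lemma that needs no analytic continuation. These two steps lead to Theorem \ref{clt}.

\subsection{Generating functions for the moments}
Fix a bounded toll $f$, and write $X=X_f$. Let
\[
Y(z,\theta)=\sum_\tau w(\tau)e^{\theta X(\tau)}\frac{z^{|\tau|}}{|\tau|!}.
\]
Here $\theta$ is a formal variable, and the coefficient of each $\theta^k$ is analytic for $|z|<1$. Since $T'\ne0$, comparing coefficients determines unique analytic functions $G_k$ on the disc such that
\[
Y(z,\theta)=T(z+\Psi):=\sum_{l\ge0}\frac{T^{(l)}(z)}{l!}\Psi^l,\qquad\Psi=\Psi(z,\theta)=\sum_{k\ge1}G_k(z)\theta^k.
\]
They satisfy $G_k(0)=0$. Removing the root gives $T'(z+\Psi)=\phi(Y)=T'(z)\E_z[e^{\theta(X-f)}]$. Differentiating $Y$ in $z$, we get
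\begin{equation}\label{mgf}
\E_z[e^{\theta X}]=(1+\partial_z\Psi)\sum_{l\ge0}\frac{T^{(l+1)}(z)}{l!\,T'(z)}\Psi^l,
\end{equation}
and therefore
\begin{equation}\label{psi}
\partial_z\Psi=\frac{\E_z[e^{\theta X}-e^{\theta(X-f)}]}{\E_z[e^{\theta(X-f)}]}.
\end{equation}
So each $G_k(z)/z$ is a power series in $z^h$. In particular, $G_1'(z)=\E_z[f]$ and
\begin{equation}\label{G2}
2G_2'(x)=(\E_x[f])^2+2\operatorname{Cov}_x(f,X)-\operatorname{Var}_x(f),\qquad0\le x<1.
\end{equation}

\begin{lemma}\label{Gk}
If $\mu_f=0$, then $|G_k'(z)|\le C\omega(z)^C(1-|z|)^{-(k-1)/2}$ for each fixed $k\ge1$.
\end{lemma}

\begin{proof}
By \eqref{psi}, $G_k'$ is a linear combination of products
\[
\E_z[X^{k_0}-(X-f)^{k_0}]\prod_{u\ge1}\E_z[(X-f)^{k_u}],\qquad k_u\ge1,\quad k_0+k_1+\dots=k.
\]
Since $f$ is bounded, Lemma \ref{growth} and H\"older's inequality give
\begin{equation}\label{Gbound}
|G_k'(z)|\le C\omega(z)^C\,\E_{|z|}[(1+|X|)^{k-1}].
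\end{equation}
So it suffices to show, for even $k$, that
\[
\lambda=\sup_{0\le r\le r_0}(1-r)^{1/2}\bigl(\E_r[(1+|X|)^k]\bigr)^{1/k}
\]
is bounded independently of $r_0<1$. Clearly $1\le\lambda<\infty$. For $j\le k$ and $r\le r_0$, \eqref{Gbound} gives $|G_j'(r)|\le C\lambda^{j-1}(1-r)^{-(j-1)/2}$. It follows that
\[
|G_j'(r)|+\frac{|G_j(r)|}{1-r}\le C\lambda^{j-1}(1-r)^{-j/2}.
\]
Indeed, for $j\ge2$ we integrate from $0$, and for $j=1$ we use $G_1(r)=-\int_r^1\E_x[f]\,dx$. Insert these bounds, and the first bound of Lemma \ref{growth}, into \eqref{mgf}. Each term of the coefficient of $\theta^k$ has at least one factor $G_j$ or $G'_j$, and the indices of these factors add up to $k$. Hence $\E_r[X^k]\le C\lambda^{k-1}(1-r)^{-k/2}$. Thus $\lambda^k\le C\lambda^{k-1}$, with $C$ independent of $r_0$.
\end{proof}

To move away from the unit circle, we omit a few vertices with small labels. Given $x\in(0,1)$, let $I$ be a $\mathrm{Bin}(n,1-x)$ variable independent of $\cT_n$, and put
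\[
X^*(n)=\sum_{v>I}f((\cT_n)_v).
\]
Splitting the tree into trunk and forest, and using \eqref{trunk}, we have
\begin{align*}
\sum_na_n\E[e^{\theta X^*(n)}]z^n&=\sum_i\frac{((1-x)z)^i}{i!}\sum_sW_i(s)Y(xz,\theta)^s\\
&=\sum_i\frac{((1-x)z)^i}{i!}T^{(i)}\bigl(xz+\Psi(xz,\theta)\bigr)=T\bigl(z+\Psi(xz,\theta)\bigr),
\end{align*}
as formal power series in $z$ and $\theta$. Therefore
\begin{equation}\label{moments}
\frac{a_n\E[X^*(n)^k]}{k!}=\sum_{l=1}^k\frac1{l!}\sum_{\substack{k_1+\dots+k_l=k\\k_u\ge1}}[z^n]\,z^lT^{(l)}(z)\prod_{u=1}^l\frac{G_{k_u}(xz)}z.
\end{equation}

\subsection{A transfer lemma}
\noindent{\bf Notation.} Let $n$ tend to infinity, possibly along a subsequence. Let $b>0$ be a constant, and let $L=L(n)\to\infty$ be a multiple of $h$ with $L\le\sqrt n/2$. Set
\[
x=1-2b/L.
\]
Call a sequence $H_n$ of power series in $z^h$ {\em tame} if, for large $n$, $H_n$ is analytic for $|z|\le e^{b/L}$ and satisfies there
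\[
|H_n(z)|\le C\bigl(1+L|1-z^h|\bigr)^C,
\]
with $C$ independent of $n$. A product of tame sequences is tame.

\begin{lemma}\label{tame}
{\rm(a)} If $\mu_f=0$, then $LG_1(xz)/z$ and $L^{1-k/2}G_k(xz)/z$, $k\ge2$, are tame.

{\rm(b)} If $\E_z[f]=(1-z^q)/T'(z)$ for a positive multiple $q$ of $h$, then
\[
\frac{G_1(xz)}z=\mu_f+\frac{\mu_f}h(1-z^h)+L^{-2}H_n(z),\quad\text{with $H_n$ tame.}
\]
\end{lemma}

\begin{proof}
We may assume that $|\arg z|\le\pi/h$. For $|z|\le1/2$ the required bounds are clear, since $G_k(xz)/z$ is bounded and $|1-z^h|\ge1/2$. Let $1/2\le|z|\le e^{b/L}$ and $\zeta=xz$. Then $1-|\zeta|\ge c/L$, and both $\omega(\zeta)$ and $L|1-\zeta^h|$ are at most $C(1+L|1-z^h|)$.

For $0\le s\le1$ we have $|1-(s\zeta)^h|\le|1-\zeta^h|+h(1-s|\zeta|)$, so $\omega(s\zeta)\le\omega(\zeta)+h$. Integrating the bound of Lemma \ref{Gk} along the radius, we get $|G_k(\zeta)|\le C\omega(\zeta)^C(1-|\zeta|)^{1-k/2}$ for $k\ge2$. This proves (a) for $k\ge2$.

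For $G_1$, integrate from $1$ to $|\zeta|$ along the real axis, and then to $\zeta$ along a circular arc. By \eqref{sector}, this path has length $O(|1-\zeta^h|)$. Its points $\xi$ satisfy $|1-\xi^h|\le|1-\zeta^h|$ and $\omega(\xi)\le h\omega(\zeta)$. So Lemma \ref{growth} gives
\[
|G_1(\zeta)-\mu_f|\le C\omega(\zeta)^C|1-\zeta^h|,
\]
which completes (a). In case (b), Lemma \ref{growth} and $T'(|\xi|)\ge\phi_0$ give $|G_1'(\xi)|\le C\omega(\xi)^C|1-\xi^h|$. Hence the last display holds with $|1-\zeta^h|^2$. It remains to use $1/z=1+(1-z^h)/h+O(|1-z^h|^2)$.
\end{proof}

\begin{lemma}\label{diff}
In a regular variety, $\Delta^ka_n=o(n^{-k/2}a_n)$ for each $k\ge1$.
\end{lemma}

\begin{proof}
By Theorem \ref{smooth}(b), $\Delta^ka_n=O(n^{-k/2}a_n)$ for all $k$. Let $M=\lfloor\eps\sqrt n\rfloor$, where $0<\eps<1$. Telescoping, we have
\[
M\Delta^ka_n=\Delta^{k-1}a_n-\Delta^{k-1}a_{n-Mh}+O\bigl(M^2n^{-(k+1)/2}a_n\bigr).
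\]
The difference on the right is $o(n^{-(k-1)/2}a_n)$, by regularity if $k=1$ and by induction if $k>1$. Hence $\limsup n^{k/2}|\Delta^ka_n|/a_n\le C\eps$, with $C$ independent of $\eps$.
\end{proof}

\begin{lemma}\label{transfer}
Let $H_n$ be tame, and fix $l\ge0$.

{\rm(a)} Suppose that
\begin{equation}\label{hyp}
a_{n-j}\le Ca_ne^{bj/(2L)}\quad\text{for }-L\le j\le n.
\end{equation}
Then $[z^n]z^lT^{(l)}(z)H_n(z)=O(n^la_n)$.

{\rm(b)} If the variety is regular, then $[z^n]z^lT^{(l)}(z)H_n(z)=(H_n(1)+o(1))\,n^la_n$.
\end{lemma}

\begin{proof}
Let $K=1+2hb$ and $D(z)=K+L(1-z^h)$. For $|z|\le e^{b/L}$ and large $n$ we have $\operatorname{Re}D\ge1$, and so $|D|\ge c(1+L|1-z^h|)$. Fix an integer $p$ so large that $|H_n/D^p|\le C(1+L|1-z^h|)^{-2}$. Write $H_n/D^p=\sum_j\eta_jz^j$, where $j$ runs over multiples of $h$. Cauchy's formula on the circle $|z|=e^{b/L}$ gives
\begin{equation}\label{eta}
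|\eta_j|\le CL^{-1}e^{-bj/L}.
\end{equation}
The coefficient that we want is $\sum_j\eta_je_{n-j}$, where
\[
e_m=[z^m]D^pz^lT^{(l)}=(K+L\Delta)^p\bigl((m)_l\,a_m\bigr).
\]
Here $(m)_l$ is the falling factorial, and $a_m=0$ for $m\le0$. We claim that \eqref{hyp} implies
\begin{equation}\label{em}
|e_{n-j}|\le Cn^la_ne^{3bj/(4L)},\qquad j\ge0.
\end{equation}
For $j\le n/2$ we have $L\le\sqrt{n-j}$, and the claim follows from Leibniz's rule and Theorem \ref{smooth}(b). For $j>n/2$ we expand $(K+L\Delta)^p$ and bound each term by \eqref{hyp}. This loses a factor $L^p$, which is at most $Ce^{bj/(4L)}$ because $j/L\ge L$. Now \eqref{eta} and \eqref{em} give (a).

In a regular variety, $\log(a_{m-h}/a_m)=o(m^{-1/2})$ by Lemma \ref{diff}. Since $\sum_{n-j<m\le n}m^{-1/2}\le2j/\sqrt n\le j/L$, condition \eqref{hyp} holds; the finitely many small indices affect only the constant. For fixed $J$, Lemma \ref{diff} and Leibniz's rule give $e_{n-j}=(K^p+o(1))n^la_n$, uniformly for $j\le JL$. By \eqref{eta} and \eqref{em}, the terms with $j>JL$ contribute $O(e^{-bJ/4}n^la_n)$. As $K^p\sum_j\eta_j=H_n(1)$, letting $J\to\infty$ proves (b).
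\end{proof}

\subsection{The central limit theorem and its converse}

\begin{theorem}\label{clt}
For a variety with $R>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] The variety is regular.
\item[(ii)] $a_n/a_{n-h}=1+o(n^{-1/2})$.
\item[(iii)] For every bounded toll $f$, $(X_f(n)-\mu_fn)/\sqrt n$ converges in distribution to a centered, possibly degenerate, normal variable.
\item[(iv)] For every bounded toll $f$, $\E X_f(n)=\mu_fn+o(\sqrt n)$.
\end{enumerate}
In that case all moments converge in {\rm(iii)}. With $\bar f=f-\mu_f$, the limiting variance is
\[
\sigma_f^2=\int_0^1\Bigl((\E_x[\bar f])^2+2\operatorname{Cov}_x(\bar f,X_{\bar f})-\operatorname{Var}_x(\bar f)\Bigr)\,dx.
\]
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and Lemma \ref{diff} gives the converse.

\smallskip\noindent{\bf Sufficiency.} Assume (i). Replacing $f$ by $\bar f$, we may suppose that $\mu_f=0$. By Lemma \ref{Gk} and \eqref{G2}, the integral for $\sigma_f^2$ converges absolutely, and $G_2(x)\to\sigma_f^2/2$ as $x\uparrow1$.

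Fix $b\in(0,1)$, and let $L$ be the largest multiple of $h$ not exceeding $\sqrt n/2$. By Lemma \ref{tame}(a), each sequence $n^{1-k/2}G_k(xz)/z$ is tame. Its value at $z=1$ tends to $\sigma_f^2/2$ for $k=2$, and to $0$ for $k\ge3$. For $k=1$ the value is $m_n=\sqrt n\,G_1(x)$, and $|m_n|\le5b\sup|f|$ for large $n$. Divide \eqref{moments} by $n^{k/2}a_n$ and apply Lemma \ref{transfer}(b). The result is
\[
\E\bigl[(X^*(n)/\sqrt n)^k\bigr]=k!\,[\theta^k]\exp\bigl(m_n\theta+\sigma_f^2\theta^2/2\bigr)+o(1).
\]
Further, $|X_f(n)-X^*(n)|\le I\sup|f|$, and $I/\sqrt n\to4b$ in every $L^p$, $p<\infty$. So, by H\"older's inequality,
\[
\limsup_n\Bigl|\E\bigl[(X_f(n)/\sqrt n)^k\bigr]-k!\,[\theta^k]e^{\sigma_f^2\theta^2/2}\Bigr|\le Cb,
\]
where $C$ does not depend on $b$. Letting $b\to0$, we see that all moments converge to those of $N(0,\sigma_f^2)$. This proves (iii) and (iv).

\smallskip\noindent{\bf Necessity.} Suppose that (ii) fails. We first choose a subsequence along which Lemma \ref{transfer}(a) applies. For large $m\equiv1\pmod h$, let $\gamma_m=|\log(a_m/a_{m-h})|$. By Theorem \ref{smooth}(a), $\gamma_m\to0$. By assumption, $\gamma_N\ge cN^{-1/2}$ for infinitely many $N$. For each such $N$, let $n$ maximize $\gamma_m\min(m,N)^{2/3}$ over $m$. The maximum is at least $cN^{1/6}$. Hence $n\to\infty$, and
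\[
\gamma_n\ge cn^{-1/2},\qquad\gamma_m\le\gamma_n\max(1,n/m)^{2/3}.
\]
Let $L$ be the largest multiple of $h$ not exceeding $\min(1/\gamma_n,\sqrt n/2)$. Then $L=\Theta(1/\gamma_n)$. Since $\sum_{n-j<m\le n}(n/m)^{2/3}\le3j$, condition \eqref{hyp} holds with $b=6$.

Next we choose the toll. Fix a tree $\tau_0$ of positive weight and of size $q+1>1$. Let $f$ equal $1/\phi_0$ at the one-vertex tree, $-q!/w(\tau_0)$ at $\tau_0$, and $0$ elsewhere. Then $\E_z[f]=(1-z^q)/T'(z)$, so $\mu_f>0$. By \eqref{moments} with $k=1$, Lemma \ref{tame}(b) and Lemma \ref{transfer}(a),
\[
\E X^*(n)-\mu_fn=\frac{\mu_f}h\Bigl(n-(n-h)\frac{a_{n-h}}{a_n}\Bigr)+O(n/L^2).
\]
In absolute value, this is $(\mu_f/h+o(1))\,n\gamma_n=\Theta(n/L)$.

The omitted vertices do not cancel this term. Deleting the proper descendants of $v$, we find
\[
\PP\bigl((\cT_n)_v=\tau_0\bigr)=\binom{n-v}q\frac{w(\tau_0)}{\phi_0}\,\frac{y_{n-q}}{y_n}\,\PP(v\text{ is a leaf of }\cT_{n-q}).
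\]
For $v\le24n/L=o(n)$, Theorem \ref{smooth}(a) shows that $\binom{n-v}qy_{n-q}/y_n\to1/q!$, and then that $\E f((\cT_n)_v)\to0$, uniformly in $v$. Also $\E I=12n/L$, and $\PP(I>24n/L)\le e^{-c\sqrt n}$. So $\E[X_f(n)-X^*(n)]=o(n/L)$. We conclude that
\[
Z_n=\frac Ln\bigl(X_f(n)-\mu_fn\bigr)\quad\text{satisfies}\quad\liminf|\E Z_n|>0.
\]
Since $n/L\ge\sqrt n$, statement (iv) fails.

Finally, apply \eqref{moments} with $k=2$ to the toll $\bar f$. By Lemmas \ref{tame}(a) and \ref{transfer}(a), the corresponding $X^*(n)$ has second moment $O(n+n^2/L^2)=O(n^2/L^2)$. The same bound holds for $\E I^2$. So $\E Z_n^2=O(1)$, and the $Z_n$ are uniformly integrable. Pass to a subsequence on which $L/\sqrt n$ converges. If (iii) held, $Z_n$ would converge in distribution to a centered variable, and $\E Z_n$ would tend to $0$. So (iii) fails as well.
\end{proof}

\noindent{\bf Note.} By the Cram\'er--Wold device, in a regular variety any finite set of the counts $X_k(n)$ is jointly asymptotically normal. The limiting variance of $X_k(n)$ is positive if two trees of positive weight have the same size and the same root rank, but different numbers of vertices of rank $k$. Indeed, exchanging these trees in the fringe changes no other rank. Given the rest of $\cT_n$, the $\Theta(n)$ choices between them are independent.

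\subsection{Which varieties are regular?}
Case (a) below is due to Bergeron, Flajolet and Salvy \cite{BFS}. In (b) and (c), the assumption concerns real $t$ only. For instance, (b) covers plane trees with degrees in any set of positive natural density that contains $0$.

\begin{proposition}\label{examples}
In each of the following cases $a_n\sim C'n^\gamma$ for some $C'>0$ and $\gamma$, so the variety is regular:
\begin{enumerate}
\item[(a)] $\phi$ is a polynomial, of degree $d$;
\item[(b)] $0<R<\infty$ and $\phi(t)\sim C(R-t)^{-\alpha}$ as $t\uparrow R$, with $\alpha>0$;
\item[(c)] $\phi(t)\sim Ce^t$ as $t\to+\infty$;
\item[(d)] $0<R<\infty$ and $\phi_j\sim CR^{-j}j^{-\beta}$, with $\beta>1$.
\end{enumerate}
In case {\rm(d)}, the degree of the root, divided by $n$, tends to $\kappa>0$ in probability.
\end{proposition}

\begin{proof}
{\bf(a)--(c)} Let $|z|=1$ and $z^h\ne1$. Then $|T(z/2)|=T(r)$ for some $r<1/2$. By \eqref{trunk}, $|T^{(i)}(z/2)|\le T^{(i)}(r)$ for all $i$. So the Taylor series of $T$ at $z/2$ has radius at least $1-r>1/2$, and $T$ is analytic at $z$.

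Near $z=1$, use the variable $u=1/t$, $u=R-t$ or $u=e^{-t}$, and put $p=d-1$, $p=1+\alpha$ or $p=1$, respectively. The function $\Lambda(u)=\int_t^Rds/\phi(s)$ satisfies $\Lambda'(u)\sim cu^{p-1}$ as $u\downarrow0$. This relation extends to a sector $|\arg u|\le\vartheta$ with $\pi/2<p\vartheta<\pi$. In case (a) that is clear. In the other cases, apply Vitali's theorem to $\eps^\alpha\phi(R-\eps\zeta)$ on $\operatorname{Re}\zeta>0$ as $\eps\downarrow0$, or to $e^{-t}\phi(t+\zeta)$ on $\mathbb C$ as $t\to\infty$. These families are locally bounded, because $|\phi(s)|\le\phi(|s|)$.

Thus $(p\Lambda(u)/c)^{1/p}\sim u$ in the sector. By Rouch\'e's theorem, the equation $\Lambda(u)=1-z$ has an analytic solution $u\sim(p(1-z)/c)^{1/p}$ for $z$ near $1$ with $|\arg(1-z)|<\pi/2+\delta$, for some $\delta>0$. This continues $T$. In that region, $T'=\phi(T)$ is asymptotic to a positive multiple of $(1-z)^{-\nu}$, where $\nu=d/(d-1)$, $\alpha/(1+\alpha)$ or $1$.

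The transfer theorem \cite[Corollary VI.1]{FS} says that if a function is analytic for $|z|<1+\delta$, $z\ne1$, $|\arg(1-z)|<\pi/2+\delta$, and is asymptotic there to $(1-z)^{-\nu}$ as $z\to1$, with $\nu>0$, then its coefficients are asymptotic to $n^{\nu-1}/\Gamma(\nu)$. Applied to $T'$ as a function of $z^h$, it gives $a_n\sim C'n^{\nu-2}$.

\smallskip\noindent{\bf(d)} Replacing $\phi_j$ by $R^{j-1}\phi_j$ divides the weight of each tree by $R$, so we may take $R=1$. Then $\sum a_m=1$ and $\sum ma_m=\phi(1)=1/\kappa$. Let $\Sigma_j$ be a sum of $j$ independent copies of a variable $\xi$ with $\PP(\xi=m)=a_m$. We have
\begin{equation}\label{renew}
(n+1)a_{n+1}=\sum_j\phi_j\PP(\Sigma_j=n),
\end{equation}
and the $j$-th term accounts for the trees with root degree $j$. By the renewal theorem, $\sum_j\PP(\Sigma_j=n)\to\kappa$. By the law of large numbers, all but $o(1)$ of that sum comes from $j=(\kappa+o(1))n$. So the terms of \eqref{renew} with $j>\kappa n/4$ add up to $(1+o(1))C\kappa(\kappa n)^{-\beta}$, and they are dominated by $j=(\kappa+o(1))n$.

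For the other terms we use a truncation of Fuk--Nagaev type. For some $\delta\in(0,1/2)$,
\[
T'(1)-T'(r)=\phi(1)-\phi(T(r))=O((1-r)^{2\delta}).
\]
Hence $\sum_{m\ge M}ma_m=O(M^{-2\delta})$, and $\E\xi^{1+\delta}<\infty$. Put $J=4(\beta+1)/\delta$ and $\theta=2(\beta+1)n^{-1}\log n$. Since $e^y\le1+y+y^{1+\delta}e^y$ for $y\ge0$, for large $n$ we have
\[
\E[e^{\theta\xi};\,\xi\le n/J]\le1+\theta/\kappa+O(\theta^{1+\delta}n^{\delta/2})\le e^{2\theta/\kappa}.
\]
Distinguishing whether some summand exceeds $n/J$, we get, for $j\le\kappa n/4$,
\[
\PP(\Sigma_j=n)\le n^{-\beta-1}+j\max_{n/J<m\le n}a_m.
\]
As $\sum_{j\le n}j\phi_j=o(n)$, equation \eqref{renew} becomes
\[
a_{n+1}=(C\kappa^{1-\beta}+o(1))\,n^{-\beta-1}+o\Bigl(\max_{n/J<m\le n}a_m\Bigr).
\]
By induction, $a_n=O(n^{-\beta-1})$. So the terms with $j\le\kappa n/4$ are negligible, and both claims follow.
\end{proof}

\begin{example}
Regularity can fail even for uniformly random plane trees with restricted degrees. In this example we do not normalize $\rho$. Let $\phi=1+\sum_{l\ge1}t^{N_l}$, where $2=N_1<N_2<\cdots$ are even, and let $P_l=1+t^{N_1}+\dots+t^{N_l}$. Whatever the later exponents are,
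\[
\rho\le\int_0^1\frac{dt}{P_l(t)}<\int_0^\infty\frac{dt}{P_l(t)}.
\]
For $n\le N_{l+1}$, the varieties $\phi$ and $P_l$ have the same $y_n$. By Proposition \ref{root} for $P_l$, we have $a_n\le C_le^{-\eps_ln}$ in this range, where $C_l$ and $\eps_l>0$ depend only on $P_l$. Choose $N_{l+1}$ so large that $a_n\le e^{-\sqrt n}$ for $n=N_{l+1}-1$. Condition (ii) of Theorem \ref{clt} would imply $a_n=e^{o(\sqrt n)}$, so the resulting variety is not regular. It obeys all the results of Section \ref{first}, but not the central limit theorem (iii).
\end{example}

The converse in Theorem \ref{clt} concerns the centering $\mu_fn$. We leave open the question of which irregular varieties have normal limits when $X_f(n)$ is standardized by its exact mean and variance.

\begin{thebibliography}{99}

\bibitem{Al} D. Aldous, Asymptotic fringe distributions for general families of random trees, {\em Ann. Appl. Probab.} {\bf 1} (1991), 228--266.

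\bibitem{BFS} F. Bergeron, P. Flajolet and B. Salvy, Varieties of increasing trees, {\em CAAP '92}, Lecture Notes in Comput. Sci. {\bf 581}, Springer, 1992, 24--48.

\bibitem{Bo} M. B\'ona, $k$-protected vertices in binary search trees, {\em Adv. in Appl. Math.} {\bf 53} (2014), 1--11.

\bibitem{BM} M. B\'ona and I. Mez\H o, Limiting probabilities for vertices of a given rank in rooted trees, arXiv:1803.05033.

\bibitem{BP1} M. B\'ona and B. Pittel, On a random search tree: asymptotic enumeration of vertices by distance from leaves, {\em Adv. in Appl. Probab.} {\bf 49} (2017), 850--876.

\bibitem{BP2} M. B\'ona and B. Pittel, Random increasing plane trees: asymptotic enumeration of vertices by distance from leaves, arXiv:2108.04989.

\bibitem{DJ} L. Devroye and S. Janson, Protected nodes and fringe subtrees in some random trees, {\em Electron. Commun. Probab.} {\bf 19} (2014), no. 6.

\bibitem{FS} P. Flajolet and R. Sedgewick, {\em Analytic Combinatorics}, Cambridge University Press, 2009.

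\bibitem{HIJ} C. Holmgren, J. Ischebeck and S. Janson, Fringe subtrees of split trees and fractional split trees, arXiv:2603.21780.

\bibitem{HJ1} C. Holmgren and S. Janson, Limit laws for functions of fringe trees for binary search trees and random recursive trees, {\em Electron. J. Probab.} {\bf 20} (2015), no. 4.

\bibitem{HJ2} C. Holmgren and S. Janson, Fringe trees, Crump--Mode--Jagers branching processes and $m$-ary search trees, {\em Probab. Surv.} {\bf 14} (2017), 53--154.

\bibitem{Ja} S. Janson, Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation, {\em Probab. Surv.} {\bf 9} (2012), 103--252.

\bibitem{JS} T. Jonsson and S. \"O. Stef\'ansson, Condensation in nongeneric trees, {\em J. Stat. Phys.} {\bf 142} (2011), 277--313.

\bibitem{PP} A. Panholzer and H. Prodinger, Level of nodes in increasing trees revisited, {\em Random Structures Algorithms} {\bf 31} (2007), 203--226.

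\bibitem{RW} D. Ralaivaosaona and S. Wagner, A central limit theorem for additive functionals of increasing trees, {\em Combin. Probab. Comput.} {\bf 28} (2019), 618--637; extended abstract, arXiv:1605.03918.

\bibitem{Wa} S. Wagner, Central limit theorems for additive tree parameters with small toll functions, {\em Combin. Probab. Comput.} {\bf 24} (2015), 329--353.

\end{thebibliography}

\end{document}
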